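\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PSH}{\operatorname{PSH}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[K\"ahler-Ricci flow on log canonical varieties]{A short construction of the K\"ahler-Ricci flow on log canonical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chau-Ge-Li-Shen that the K\"ahler-Ricci flow has a unique maximal weak solution on a projective variety with log canonical singularities. The solution is the limit of one sequence of smooth flows on a resolution, which we control by the classical maximum principle. The proof uses no complete metrics, no curvature bounds for singular metrics and no pluripotential $L^\infty$-estimate. We also extend the theorem to all initial currents whose pointwise Lelong numbers vanish.
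\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal model program simplifies a projective variety by contractions and flips. These operations create singularities, and the log canonical ones form the largest class of normal singularities in which the program is usually run (cf. \cite{KM}).

The analytic counterpart of the program is the K\"ahler-Ricci flow
\begin{equation}\label{eq:krf}
\frac{\partial}{\partial t}\omega=-\Ric(\omega).
\end{equation}
By the work of Cao \cite{Cao}, Tsuji \cite{Ts} and Tian-Zhang \cite{TZ}, the flow on a compact manifold exists as long as its cohomology class is K\"ahler. Song-Tian \cite{ST} defined it on projective varieties with klt singularities and continued it through divisorial contractions and flips. Their construction was revisited by Boucksom-Guedj \cite{BoG}. Initial currents with zero Lelong numbers were treated by Guedj-Zeriahi \cite{GZ} and Di Nezza-Lu \cite{DL}. See \cite{GLZ,D2,DGL} for later developments on manifolds and on klt varieties.

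On a singular variety $X$, equation \eqref{eq:krf} becomes a Monge-Amp\`ere flow with respect to a volume form $\mu$ on $X_{reg}$. In the klt case $\mu$ has $L^p$ density on a resolution for some $p>1$, so the estimates of \cite{Ko,EGZ} bound the potential. In the remaining log canonical cases $\mu$ has infinite mass and the potential is unbounded. The corresponding K\"ahler-Einstein problem was solved by Berman-Guenancia \cite{BG} and Song \cite{So}. The flow was constructed by Chau-Ge-Li-Shen \cite{CGLS}. Later Dang \cite{D1} obtained a pluripotential flow when $K_X$ is ample and the initial potential is bounded, but \cite{CGLS} contains the only proof known to us of the general result with smoothness. The purpose of this paper is to give a simpler proof of that result, \cite[Theorem 1.1]{CGLS}.

\begin{theorem}\label{thm:main}
Let $X$ be a $\mathbb Q$-factorial projective variety with log canonical singularities. Let $H$ be a big and semi-ample $\mathbb Q$-divisor, and put
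\[
\omega_0=\tfrac1m\Phi_{|mH|}^*\omega_{FS}\in[H],\qquad
T_0=\sup\{t>0\mid H+tK_X\text{ is nef}\},
\]
where $|mH|$ is base point free. Suppose that $\varphi_0\in\PSH(X,\omega_0)$ has zero Lelong number. Then \eqref{eq:krf} has a unique maximal weak solution $\omega(t)$ on $X\times[0,T_0)$ with initial current $\omega_0+\ddb\varphi_0$. Each $\omega(t)$ has zero Lelong number, and $\omega(t)$ converges to the initial current as $t\to0$. The solution is smooth on $U\times(0,T_0)$, where $U$ is the part of $X_{reg}$ in the ample locus of $H+tK_X$, $0<t<T_0$.
\end{theorem}

\begin{remark}\label{rk:U}
The terms are explained in Definitions \ref{def:kod}, \ref{def:lelong} and \ref{def:weak}. \emph{Under the standing hypothesis \cite[Assumption 2.9 (5)]{CGLS}, and in particular when $H$ is ample, we have $U=X_{reg}$.} If $U\ne X_{reg}$, then no solution can be smooth on all of $X_{reg}$; see \S\ref{sec:further}. In \cite{CGLS} it is also assumed that $\varphi_0$ is locally bounded off the log canonical locus $X_{lc}$. We do not need this.
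\end{remark}

Let us compare the two proofs. In \cite{CGLS} the flow is approximated by a three-parameter family of complete flows on a quasi-projective manifold, with cusp and approximately conical behaviour. This requires the existence theory of Lott-Zhang \cite{LZ}, the Omori-Yau principle, and an extension to cusps of the curvature estimate of Guenancia-P\u{a}un \cite{GP}. A second set of estimates, for smooth initial data, is then needed at $t=0$. We instead truncate $\mu$ and run smooth flows on the compact resolution. Three observations make this work.

First, the potentials of smooth flows satisfy
\begin{equation}\label{eq:key-intro}
\omega(t)^n\le e^{\,n+(\varphi(t)-\varphi_0)/t}\,\mu .
\end{equation}
This is an elliptic inequality at each fixed time. At a minimum point we compare $\omega(t)$ with a cone metric of very small angle. The volume form of that metric is almost as singular as $\mu$ can be, so $\varphi(t)$ can have only an arbitrarily small logarithmic pole. This is all that is needed to handle the discrepancy $-1$. Integrated in time, \eqref{eq:key-intro} also gives the initial condition. Second, the Chern-Lu inequality bounds $\omega(t)$ from below by a fixed smooth metric using only the $C^0$ bounds. No singular background metric and no separate lower bound for $\dot\varphi$ is needed. Third, a parabolic rescaling and a time shift allow any weak solution to be compared directly with the limit. Hence the approximation need not be monotone.

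Most of these devices have a history. Inequality \eqref{eq:key-intro} and the use of the mean value of $\varphi$ are taken from Guedj-Zeriahi \cite[\S\S2--3]{GZ}, who build on \cite{ST}; there \eqref{eq:key-intro} is combined with Ko{\l}odziej's estimate. Barriers coming from Kodaira's lemma are due to Tsuji \cite{Ts}, and small poles were used to absorb log canonical singularities in \cite{So,CGLS}. Our metric estimate is a parabolic form of an argument of Guenancia \cite{Gu}, which combines the Chern-Lu inequality with a trick of P\u{a}un \cite{Pa}. Rescalings and time shifts appear in the comparison arguments of \cite{GT,DL,GLZ,DGL}. Our contribution is to show that these tools suffice in the log canonical case.

If one does allow the pluripotential $L^\infty$-estimate, the same method gives more. Parts (2) and (3) below correspond to \cite[\S\S4.4--4.5]{CGLS}.

\begin{theorem}\label{thm:more}
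In Theorem \ref{thm:main}, assume only that the pull-back of $\varphi_0$ to the resolution has vanishing Lelong number, in the usual sense, at every point. Then:
\begin{enumerate}
\item the conclusions of Theorem \ref{thm:main} still hold, with Definition \ref{def:lelong} satisfied for all $t>0$;
\item the potential $\varphi(t)$ equals $-\infty$ on $X_{lc}$ for all $t>0$;
\item if $H$ is ample, then $\varphi$ is locally bounded on $(X\setminus X_{lc})\times(0,T_0)$, and also up to $t=0$ if $\varphi_0\in L^\infty_{loc}(X\setminus X_{lc})$.
\end{enumerate}
\end{theorem}

Section 2 contains the definitions and the classical results that we quote. Section 3 introduces the approximating flows and proves the estimates. Theorem \ref{thm:main} is proved in Section 4. Theorem \ref{thm:more}, which is not used in that proof, is proved in Section 5. Section 6 discusses the set $U$.

\section{Preliminaries}

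\subsection{Divisors and log canonical singularities}

Let $n=\dim X$. We assume $T_0>0$, since otherwise there is nothing to prove. Fix a projective resolution $\pi:X'\to X$ which is an isomorphism over $X_{reg}$ and whose exceptional set is a simple normal crossing divisor $\sum_iE_i$. Write
\[
K_{X'}=\pi^*K_X+\sum_ia_iE_i .
\]
Log canonical means that all $a_i\ge-1$, and $X_{lc}=\pi(\bigcup_{a_i=-1}E_i)$. We omit $\pi^*$ from the notation for forms and functions. Classes are normalized so that a Ricci form lies in $-[K_X]$. Fix a K\"ahler form $\theta$ on $X'$, and defining sections $S_i$ of the $E_i$ with smooth Hermitian norms $|S_i|\le1$. Put
\[
\ell_i=\log|S_i|^2,\qquad \ell=\sum_i\ell_i,\qquad
f=\sum_{a_i>0}a_i\ell_i,\qquad g=\sum_{a_i<0}|a_i|\ell_i .
\]
These functions are quasi-plurisubharmonic, and
\begin{equation}\label{eq:fg}
C\ell\le f\le0,\qquad \ell\le g\le0 .
\end{equation}
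The inequality $\ell\le g$ expresses the log canonical hypothesis.

Write a multiple $rK_X$ as a difference of very ample divisors. Their Fubini-Study metrics give a Hermitian metric on $rK_X$, whose curvature we denote by $r\chi$. If $s$ is a local generator of $rK_X$, then $\mu=|s\wedge\bar s|^{1/r}/|s|^{2/r}$ does not depend on $s$. It is a volume form on $X_{reg}$ with
\begin{equation}\label{eq:mu}
\Ric(\mu)=-\chi,\qquad \mu=e^{f-g}\,\Omega',
\end{equation}
where $\Omega'$ is a smooth volume form on $X'$. Finally set
\[
\omega_t=\omega_0+t\chi,\qquad L_t=\pi^*(H+tK_X).
\]
Thus $\omega_t\in[L_t]$, and $L_t$ is nef for $0\le t<T_0$.

\begin{definition}\label{def:kod}
An effective divisor $E$ on $X'$ is a \emph{Kodaira divisor} if it contains every $E_i$, and $L_t-\e E$ is ample for some $t\in[0,T_0)$ and some $\e>0$. We write $\rho=\rho_E=\log|S_E|^2$, where $S_E$ defines $E$ and the smooth norm is scaled so that $\rho\le\ell$. We let $U\subset X_{reg}$ be the union of the sets $X'\setminus E$ over all Kodaira divisors $E$.
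\end{definition}

Since $L_0$ is nef and big, Kodaira's lemma gives an effective divisor $F$ with $L_0-\e F$ ample for small $\e>0$. Then $NF+\sum E_i$ is a Kodaira divisor for large $N$. If $F$ can be taken exceptional, then $U=X_{reg}$. That $F$ is exceptional is the hypothesis \cite[Assumption 2.9 (5)]{CGLS}, and it holds for ample $H$ by \cite[Lemma 2.62]{KM}.

\begin{lemma}\label{lem:kod}
Let $E$ be a Kodaira divisor and $[\tau,T]\subset(0,T_0)$. For every sufficiently small $\e>0$ there are $c>0$ and $h\in C^\infty(X'\times[\tau,T])$ such that $v=\e\rho+h$ satisfies
\[
\omega_t+\ddb v\ge c\,\theta\qquad\text{on }(X'\setminus E)\times[\tau,T].
\]
\end{lemma}

\begin{proof}
Let $L_{t_1}-\e_1E$ be ample. Any $t\in(0,T_0)$ can be written as $\lambda t_1+(1-\lambda)t_2$ with $0<\lambda\le1$ and $t_2\in[0,T_0)$. The sum of an ample class and a nef class is ample. Hence $L_t-\e E$ is ample for $\e=\lambda\e_1$, and so for all smaller $\e>0$. This provides $h$ at $t=\tau$ and at $t=T$. Interpolate linearly in $t$.
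\end{proof}

\subsection{PSH functions and weak solutions}

As in \cite{CGLS}, $\PSH(X,\omega_t)$ consists of the functions on $X$ whose pull-back is $\omega_t$-plurisubharmonic on $X'$. Every $\omega_t$-psh function on $X'$ is such a pull-back. Indeed, $\omega_t$ has local potentials on $X$ and the fibers of $\pi$ are compact and connected, so the function is constant on each fiber by the maximum principle. We may therefore work entirely on $X'$.

\begin{definition}\label{def:lelong}
A quasi-psh function $\psi$ on $X'$, or the associated current, has \emph{zero Lelong number} if for every Kodaira divisor $E$ and every $\e>0$ there is a constant $C$ with $\psi\ge\e\rho_E-C$.
\end{definition}

The condition used in \cite[Definition 2.7]{CGLS}, along the exceptional divisor, is that $\psi\ge\e\ell-C_\e$ for all $\e>0$. It implies ours because $\rho_E\le\ell$. The two are equivalent when some Kodaira divisor is exceptional, as is assumed there. Either one forces all pointwise Lelong numbers on $X'$ to vanish.

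\begin{definition}\label{def:weak}
A \emph{weak solution} with initial potential $\varphi_0$ is a family $\omega(t)=\omega_t+\ddb\varphi(t)$, with $\varphi(t)\in\PSH(X,\omega_t)$ for $0\le t<T_0$, such that:
\begin{enumerate}
\item on $U\times(0,T_0)$, the function $\varphi$ is smooth, $\omega(t)>0$, and
\begin{equation}\label{eq:ma}
\dot\varphi=\log\frac{(\omega_t+\ddb\varphi)^n}{\mu};
\end{equation}
\item $\varphi(t)\to\varphi(0)=\varphi_0$ in $L^1(X')$ as $t\to0$.
\end{enumerate}
It is \emph{maximal} if $\psi\le\varphi$ for the potential $\psi$ of every weak solution with the same initial potential.
\end{definition}

By \eqref{eq:mu}, equation \eqref{eq:ma} implies \eqref{eq:krf}. It also fixes the function of $t$ that could otherwise be added to $\varphi$, and without such a normalization no potential would be maximal. This is the sense in which maximality is proved in \cite[Theorem 4.4]{CGLS} and in \cite{GZ}.

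\subsection{Classical tools}

The proof of Theorem \ref{thm:main} uses the following facts. All of them concern smooth forms on a manifold.

\smallskip
(A) \emph{Compactness} (cf. \cite{GZb}). Fix $B>0$. Every $B\theta$-psh function $\psi$ on $X'$ satisfies $\int_{X'}(\sup\psi-\psi)\,\theta^n\le C(B)$. If such functions $\psi_j$ converge in $L^1$ to a $B\theta$-psh function $\psi$, and $q$ is continuous on a compact set $K$, then $\limsup_j\sup_K(\psi_j-q)\le\sup_K(\psi-q)$ (Hartogs' lemma).

\smallskip
(B) \emph{Regularization} \cite{De,BK}. If $\alpha$ is a K\"ahler form on $X'$, every $\alpha$-psh function is a decreasing limit of smooth $\alpha$-psh functions.

\smallskip
(C) \emph{Smooth flows} (\cite{Cao,Ts,TZ}; see \cite[Introduction and \S1.1]{GZ} for this twisted form). Let $\alpha$ be a K\"ahler form, $\chi$ a smooth closed real $(1,1)$-form and $\nu$ a smooth volume form on $X'$. Suppose that $[\alpha+t\chi]$ is a K\"ahler class for $0\le t<T_0$. Then the equation $\dot\phi=\log\big((\alpha+t\chi+\ddb\phi)^n/\nu\big)$, $\phi(0)=0$, has a smooth solution on $X'\times[0,T_0)$ with $\alpha+t\chi+\ddb\phi>0$.

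\smallskip
(D) \emph{The Chern-Lu inequality} (\cite{Lu}; see \cite[\S7]{JMR}). There is a constant $K_0$ depending only on $\theta$ such that, for every K\"ahler form $\omega$, the function $u=\tr_\omega\theta$ satisfies
\[
\Delta_\omega\log u\ge u^{-1}\langle\Ric(\omega),\theta\rangle_\omega-K_0u .
\]

\smallskip
(E) \emph{Interior estimates} \cite[Corollary 1.2]{SW}. Suppose that a smooth solution of \eqref{eq:krf} on a closed coordinate ball, for $t_1\le t\le t_2$, satisfies $N^{-1}\theta\le\omega\le N\theta$. Then on the ball of half the radius, for $t_1<t\le t_2$, each spatial derivative of $\omega$ is bounded in terms of its order, $N$, $\theta$, the ball, $t_2-t_1$ and a positive lower bound for $t-t_1$.

\section{The degenerate Monge-Amp\`ere flow}

\subsection{Approximating flows (existence)}

After subtracting a constant we may assume $\varphi_0\le-1$. For $k\ge1$, apply (B) to $\omega_0+\theta/2k$ to choose smooth functions $\varphi_{0,k}$ with
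\[
\varphi_0\le\varphi_{0,k}\le0,\qquad
\|\varphi_{0,k}-\varphi_0\|_{L^1}\le1/k,\qquad
\omega_0+\theta/k+\ddb\varphi_{0,k}>0 .
\]
Fix a smooth convex function $\beta$ on $\mathbb R$ with $\beta(r)=\max(r,0)$ for $|r|\ge1$, and put
\[
f_k=\beta(f+k)-k,\qquad g_k=\beta(g+k)-k,\qquad \mu_k=e^{f_k-g_k}\,\Omega' .
\]
These are smooth on $X'$. Since $0\le\beta'\le1$ and $\beta''\ge0$, we have
\begin{equation}\label{eq:fkgk}
f\le f_k\le0,\qquad g\le g_k\le0,\qquad
\ddb f_k\ge-C\theta,\qquad \ddb g_k\ge-C\theta,
\end{equation}
with $C$ independent of $k$. In particular
\begin{equation}\label{eq:muk}
\mu_k\le e^{-g}\,\Omega'\le e^{-\ell}\,\Omega' .
\end{equation}
On any compact subset of $X_{reg}$ we have $\mu_k=\mu$ for large $k$.

The class of $\omega_t+\theta/k$ is K\"ahler for $0\le t<T_0$. So (C) gives a smooth solution on $X'\times[0,T_0)$ of
\begin{equation}\label{eq:mak}
\dot\varphi_k=\log\frac{\omega^n}{\mu_k},\qquad
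\omega=\omega_t+\theta/k+\ddb\varphi_k>0,\qquad
\varphi_k(0)=\varphi_{0,k}.
\end{equation}
We suppress $k$ in the notation $\omega$, and write $\Box=\partial_t-\Delta_\omega$. The metric satisfies
\begin{equation}\label{eq:twisted}
\partial_t\omega=-\Ric(\omega)+\eta_k,\qquad
\eta_k=\chi+\Ric(\Omega')-\ddb f_k+\ddb g_k .
\end{equation}
By \eqref{eq:mu}, $\eta_k$ vanishes on any compact subset of $X_{reg}$ for large $k$.

\subsection{Approximating flows (a priori estimates)}

Fix $0<\tau<T<T_0$ and a Kodaira divisor $E$. Constants may depend on these choices and on $\e$, but never on $k$.

\subsubsection{Upper bound on $\varphi_k$}

\begin{lemma}\label{lem:upper}
For $0\le t\le T$ we have $\varphi_k(t)\le C$ and
\begin{equation}\label{eq:mean}
\int_{X'}\varphi_k(t)\,\theta^n\le\int_{X'}\varphi_{0,k}\,\theta^n+Ct .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:fkgk} and $\log x\le x$, we have $\dot\varphi_k\le\omega^n/\theta^n-f+C$. The function $f$ is integrable, and $\int\omega^n=\int(\omega_t+\theta/k)^n\le C$. Integration gives \eqref{eq:mean}, and then (A) gives $\varphi_k\le C$.
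\end{proof}

\subsubsection{Upper bound on $\dot\varphi_k$}

\begin{lemma}[cf. {\cite[\S3.1]{GZ}}]\label{lem:dot}
For $0\le s\le t<T_0$,
\begin{equation}\label{eq:dot}
(t-s)\,\dot\varphi_k(t)\le\varphi_k(t)-\varphi_k(s)+n(t-s).
\end{equation}
Consequently, for $0<t\le T$,
\begin{gather}
\omega(t)^n\le e^{\,n+(\varphi_k(t)-\varphi_{0,k})/t}\,\mu_k,\label{eq:key}\\
\varphi_k(t)\ge\Big(1-\frac tT\Big)\varphi_{0,k}+\frac tT\,\varphi_k(T)+nt\log\frac tT .\label{eq:chord}
\end{gather}
\end{lemma}

\begin{proof}
Fix $s$, and let $P$ be the left side of \eqref{eq:dot} minus the right side. Since $\Box\dot\varphi_k=\tr_\omega\chi$,
\[
\Box P=\tr_\omega\big((t-s)\chi+\ddb(\varphi_k(t)-\varphi_k(s))\big)-n=-\tr_{\omega(t)}\omega(s)<0 .
\]
As $P=0$ at $t=s$, the maximum principle gives \eqref{eq:dot}. The case $s=0$ is \eqref{eq:key}. It also says that $(\varphi_k(t)-\varphi_{0,k})/t-n\log t$ is non-increasing in $t$, which gives \eqref{eq:chord}.
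\end{proof}

\subsubsection{Lower bound on $\varphi_k$}

The next estimate is the only one that uses the hypothesis on the Lelong numbers of $\varphi_0$.

\begin{theorem}\label{thm:lower}
For every $\e>0$ there is $C$ such that $\varphi_k\ge\e\rho-C$ on $X'\times[\tau,T]$.
\end{theorem}

\begin{proof}
Since $\rho\le0$, we may assume that $\e$ is small. Take $c$ and $v=\e\rho+h$ from Lemma \ref{lem:kod}. Put $\gamma=\e/2T$, and let $w=b\sum_ie^{\gamma\ell_i}$ with $b>0$ small. This function is bounded. We claim that
\begin{equation}\label{eq:cone}
c\theta+\ddb w>0,\qquad (c\theta+\ddb w)^n\ge C^{-1}e^{(\gamma-1)\ell}\,\Omega'
\qquad\text{on }X_{reg}.
\end{equation}
Cover $X'$ by finitely many charts, in each of which the relevant $E_i$ are the hyperplanes $\{z_i=0\}$, $i\le p$. There $\partial\ell_i=dz_i/z_i+O(1)$, so
\begin{align*}
\ddb e^{\gamma\ell_i}
&=e^{\gamma\ell_i}\big(\gamma^2\sqrt{-1}\,\partial\ell_i\wedge\bar\partial\ell_i+\gamma\ddb\ell_i\big)\\
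&\ge C^{-1}|z_i|^{2\gamma-2}\sqrt{-1}\,dz_i\wedge d\bar z_i-C\theta .
\end{align*}
The other terms of $w$ are smooth in the chart. So for small $b$,
\[
c\theta+\ddb w\ge\frac c2\,\theta+\frac bC\sum_{i\le p}|z_i|^{2\gamma-2}\sqrt{-1}\,dz_i\wedge d\bar z_i ,
\]
and \eqref{eq:cone} follows.

Now fix $t\in[\tau,T]$. The function $\varphi_k(t)-v-w$ tends to $+\infty$ along $E$, so it attains its minimum at a point $x\notin E$. At $x$ we have $\omega\ge c\theta+\ddb w$. By \eqref{eq:cone}, \eqref{eq:key} and \eqref{eq:muk},
\[
C^{-1}e^{(\gamma-1)\ell}\,\Omega'\le\omega^n\le e^{\,n+(\varphi_k-\varphi_0)/t}\,e^{-\ell}\,\Omega'
\qquad\text{at }x .
\]
The factors $e^{-\ell}$ cancel. Using $\varphi_0\ge\frac\e2\rho-C$ and $t\gamma\ell\ge\frac\e2\rho$, we get
\[
\varphi_k\ge\varphi_0+t\gamma\ell-C\ge\e\rho-C\qquad\text{at }x .
\]
Since $h$ and $w$ are bounded, the minimum of $\varphi_k(t)-v-w$ is at least $-C$. This proves the theorem.
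\end{proof}

\subsubsection{Bounds on the metric}

\begin{theorem}\label{thm:metric}
On $(X'\setminus E)\times(\tau,T]$ we have
\[
e^{-C(1-\rho)/(t-\tau)}\,\theta\le\omega\le e^{C(1-\rho)/(t-\tau)}\,\theta .
\]
\end{theorem}

\begin{proof}
Let $u=\tr_\omega\theta$. By \eqref{eq:fkgk} there is a constant $B$ such that the form $\alpha=\ddb f_k+B\theta$ satisfies $\alpha\ge0$ and $\alpha\ge-\eta_k$. Since $\partial_tu=-\langle\partial_t\omega,\theta\rangle_\omega$, equation \eqref{eq:twisted} and (D) give
\[
\Box\log u\le u^{-1}\langle\alpha,\theta\rangle_\omega+K_0u\le\tr_\omega\alpha+K_0u .
\]
Here we used $\theta\le u\,\omega$ and $\alpha\ge0$. Therefore
\begin{equation}\label{eq:cl}
\Box(\log u+f_k)\le(B+K_0)\,u .
\end{equation}
Fix a small $\e$, and take $c$ and $v$ from Lemma \ref{lem:kod}. The arithmetic-geometric mean inequality gives $\theta^n\le u^n\omega^n$. Together with $g_k-f_k\ge\rho$, this yields $\dot\varphi_k\ge-n\log u+\rho-C$. Hence, off $E$,
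\begin{equation}\label{eq:barrier}
\begin{split}
\Box(\varphi_k-v)&=\dot\varphi_k-\dot h-n+\tr_\omega(\omega_t+\theta/k+\ddb v)\\
&\ge cu-n\log u+\rho-C .
\end{split}
\end{equation}
Choose $A$ with $Ac=T(B+K_0)+2$, and put
\[
G=(t-\tau)(\log u+f_k)-A(\varphi_k-v).
\]
By \eqref{eq:cl}, \eqref{eq:barrier} and $f_k\le0$,
\[
\Box G\le(1+An)\log u-2u-A\rho+C\le-u-A\rho+C .
\]
For each $k$, the function $G$ tends to $-\infty$ along $E$, so it attains a maximum on $(X'\setminus E)\times[\tau,T]$. Theorem \ref{thm:lower}, applied with $\e/2$, gives
\[
-A(\varphi_k-v)\le\tfrac12A\e\rho+C .
\]
If the maximum occurs at $t=\tau$, this shows that $G\le C$. Otherwise $u\le C-A\rho$ at the maximum point, where we may take $C\ge1$. At that point
\[
G\le T\log(C-A\rho)+\tfrac12A\e\rho+C ,
\]
and the right side is bounded above for $\rho\le0$. So $G\le C$ in both cases. Since $\varphi_k\le C$ and $f_k\ge C\rho$, we conclude that
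\[
(t-\tau)\log u\le C(1-\rho).
\]
This is the lower bound for $\omega$.

Next, \eqref{eq:dot} with $s=\tau$, Lemma \ref{lem:upper} and Theorem \ref{thm:lower} give $(t-\tau)\dot\varphi_k\le C(1-\rho)$. By \eqref{eq:muk}, it follows that
\[
(t-\tau)\log(\omega^n/\theta^n)\le C(1-\rho).
\]
The upper bound now follows from $\tr_\theta\omega\le n\,u^{n-1}\,\omega^n/\theta^n$.
\end{proof}

\subsubsection{Higher order estimates}

\begin{theorem}\label{thm:higher}
On each compact subset of $U\times(0,T_0)$, the functions $\varphi_k$ are bounded in $C^j$ for every $j$, independently of $k$.
\end{theorem}

\begin{proof}
It is enough to work on a closed coordinate ball disjoint from some Kodaira divisor. For large $k$ we have $\eta_k=0$ on the ball, so $\omega$ solves \eqref{eq:krf} there. Theorem \ref{thm:metric} and (E) bound all spatial derivatives of $\omega$ on a smaller ball, locally uniformly in $t\in(0,T_0)$. The function $\varphi_k$ is locally bounded by Lemma \ref{lem:upper} and Theorem \ref{thm:lower}. Elliptic estimates for $\Delta_\theta\varphi_k=\tr_\theta(\omega-\omega_t-\theta/k)$ then bound its spatial derivatives, and \eqref{eq:mak} bounds the remaining ones.
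\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Existence of a solution}

By Theorem \ref{thm:higher}, a subsequence of $\varphi_k$ converges in $C^\infty_{loc}(U\times(0,T_0))$ to a function $\varphi$. By Theorem \ref{thm:metric}, $\omega_t+\ddb\varphi>0$ there, and $\varphi$ solves \eqref{eq:ma}. For $[\tau,T]\subset(0,T_0)$, a Kodaira divisor $E$ and $\e>0$, the bounds
\begin{equation}\label{eq:limit}
\e\rho-C\le\varphi(t)\le C,\qquad \tau\le t\le T,
\end{equation}
are inherited from $\varphi_k$. By dominated convergence, $\varphi_k(t)\to\varphi(t)$ in $L^1(X')$ for each $t>0$. So $\varphi(t)$ extends to an $\omega_t$-psh function on $X'$, which descends to $X$. It has zero Lelong number by \eqref{eq:limit}. We set $\varphi(0)=\varphi_0$.

\subsection{Continuity at $t=0$}

Fix $T\in(0,T_0)$. Letting $k\to\infty$ in \eqref{eq:chord} gives, on $U\times(0,T]$,
\begin{equation}\label{eq:chord2}
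\varphi(t)\ge\Big(1-\frac tT\Big)\varphi_0+\frac tT\,\varphi(T)+nt\log\frac tT .
\end{equation}
Thus the negative part of $\varphi(t)-\varphi_0$ has $L^1$ norm $O(t|\log t|)$ as $t\to0$. On the other hand, \eqref{eq:mean} gives $\int_{X'}(\varphi(t)-\varphi_0)\,\theta^n\le Ct$. Together these show that
\[
\|\varphi(t)-\varphi_0\|_{L^1(X')}=O(t|\log t|).
\]
So $\varphi$ defines a weak solution, and $\omega(t)\to\omega_0+\ddb\varphi_0$ as currents.

\subsection{Maximality and uniqueness}

\begin{theorem}\label{thm:max}
If $\psi$ is the potential of a weak solution with initial potential $\varphi_0$, then $\psi\le\varphi$.
\end{theorem}

\begin{proof}
Fix $T\in(0,T_0)$ and a Kodaira divisor $E$. The integral of $\psi(s)$ over a small ball in $U$ is continuous in $s\in[0,T]$. So (A) shows that $\psi\le C$ on $X'\times[0,T]$. By Lemma \ref{lem:kod} there is a function $v=\e\rho+h$, independent of time, with $\omega_T+\ddb v>0$ off $E$. By \eqref{eq:limit}, $v-\varphi(T)\le C_1$ for some constant $C_1$.

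For $0<\de<1$ put $t(s)=(1-\de)s+\de T$, so that $\omega_{t(s)}=(1-\de)\omega_s+\de\omega_T$. On $(X'\setminus E)\times(0,T]$ consider
\[
Q(s)=(1-\de)\psi(s)+\de v-\varphi(t(s))-2n\de s .
\]
Applying \eqref{eq:limit} on $[\de T,T]$, with $\de\e/2$ in place of $\e$, we get
\begin{equation}\label{eq:Q}
Q\le\tfrac12\de\e\rho+C_\de .
\end{equation}
At a point where $Q(s)$ has a spatial maximum,
\[
\omega_{t(s)}+\ddb\varphi(t(s))\ge(1-\de)\big(\omega_s+\ddb\psi(s)\big)+\de\big(\omega_T+\ddb v\big).
\]
Drop the last term and use \eqref{eq:ma} for both functions. This gives $\dot\varphi(t(s))\ge\dot\psi(s)+n\log(1-\de)$. Hence at such a point
\[
\partial_sQ\le-n(1-\de)\log(1-\de)-2n\de\le-n\de<0 .
\]
By \eqref{eq:Q}, for any $s_0\in(0,T)$ the function $Q$ attains a maximum on $(X'\setminus E)\times[s_0,T]$. By the last inequality it does so at time $s_0$.

Now fix $(x,s)\in(X'\setminus E)\times(0,T]$. The set $K=\{\frac12\de\e\rho+C_\de\ge Q(x,s)\}$ is compact in $X'\setminus E$, and $Q(x,s)\le\sup_KQ(s_0)$ for all $s_0<s$. As $s_0\to0$, we have $\psi(s_0)\to\varphi_0$ in $L^1$, and $\varphi(t(s_0))\to\varphi(\de T)$ uniformly on $K$. Hartogs' lemma, followed by \eqref{eq:chord2} at $t=\de T$, gives
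\[
Q(x,s)\le\sup_K\big((1-\de)\varphi_0+\de v-\varphi(\de T)\big)\le\de C_1-n\de T\log\de .
\]
Letting $\de\to0$ yields $\psi(x,s)\le\varphi(x,s)$. An inequality between quasi-psh functions that holds almost everywhere holds everywhere, and $T$ was arbitrary.
\end{proof}

Thus $\varphi$ is maximal. Two maximal solutions dominate each other, so they coincide. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Improved bounds (proof of Theorem \ref{thm:more})}

In this section we assume only that the pointwise Lelong numbers of $\varphi_0$ on $X'$ vanish. Lemmas \ref{lem:upper} and \ref{lem:dot} remain valid. We quote two further results.

\smallskip
(F) \emph{Skoda's theorem} \cite{Sk}. Under this assumption, $e^{-\varphi_0}\in L^q(X')$ for all $q<\infty$.

\smallskip
(G) \emph{Yau's theorem with the uniform $L^\infty$-estimate} (\cite{Yau,Ko,EGZ2,DP}; see also \cite{GPTW}). Let $\kappa$ be a smooth closed semi-positive $(1,1)$-form on $X'$ with $\int\kappa^n>0$. Let $F_k\ge1$ be smooth functions, bounded in $L^p$ for some $p>1$. Then there are smooth functions $w_k$ and constants $b_k$ such that $\kappa+\theta/k+\ddb w_k>0$ and
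\[
(\kappa+\theta/k+\ddb w_k)^n=b_kF_k\,\theta^n,\qquad -C\le w_k\le0,\qquad b_k\ge C^{-1},
\]
with $C$ independent of $k$.

\subsection{Lower bounds}

We repeat the proof of Theorem \ref{thm:lower}, with $w_k$ in place of the cone potential.

\begin{lemma}\label{lem:general}
Let $[\tau,T]\subset(0,T_0)$, and let $\kappa$ be as in {\rm(G)}. Let $\sigma:X'\to[-\infty,0]$ be continuous, and smooth where it is finite. Suppose that $e^{\sigma/T-g}\in L^p$ for some $p>1$. Suppose also that, for some $h\in C^\infty(X'\times[\tau,T])$, we have $\omega_t+\ddb(\sigma+h)\ge\kappa$ where $\sigma$ is finite. Then $\varphi_k\ge\sigma-C$ on $X'\times[\tau,T]$.
\end{lemma}

\begin{proof}
The functions $q_k=e^{\sigma/T-\varphi_{0,k}/\tau}\mu_k/\theta^n$ are continuous, and they are at most $Ce^{\sigma/T-g-\varphi_0/\tau}$. By (F) and H\"older's inequality they are bounded in $L^{p'}$ for $1<p'<p$. Choose smooth $F_k$ with $q_k+1\le F_k\le q_k+2$, and apply (G). Fix $t\in[\tau,T]$. At a minimum point of $\varphi_k(t)-\sigma-h-w_k$, inequality \eqref{eq:key} gives
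\[
C^{-1}e^{\sigma/T-\varphi_{0,k}/\tau}\mu_k\le\omega^n\le e^{\,n+(\varphi_k-\varphi_{0,k})/t}\mu_k .
\]
Since $\sigma\le0$ and $\varphi_{0,k}\le0$, it follows that $\varphi_k\ge\sigma-C$ at that point. As $h$ and $w_k$ are bounded, the same holds everywhere, with a larger $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:more} (1)]
Take $\sigma=\e\rho$ and $\kappa=c\theta$, with $\e<T$, $c$ and $h$ as in Lemma \ref{lem:kod}. We have $e^{\sigma/T-g}\le e^{(\e/T-1)\ell}$, which lies in $L^p$ for some $p>1$. So the conclusion of Theorem \ref{thm:lower} holds. The rest of Sections 3 and 4 applies without change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:more} (3)]
Choose a very ample divisor $D$ on $X$ such that $X_{lc}$ is the common zero set of sections $s_1,\dots,s_N$ of $D$. Give $D$ a Fubini-Study metric with curvature $\alpha$, and scale the sections so that $\sum|s_j|^2\le1$. Put $\sigma=\e\log\sum|s_j|^2$ and $\kappa=\e\alpha$. Then $\ddb\sigma\ge-\e\alpha$.

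Since $H$ is ample, $H+tK_X-2\e D$ is ample at $t=\tau$ and $t=T$ when $\e$ is small. Interpolating as in Lemma \ref{lem:kod}, we find $h$ with $\omega_t+\ddb h\ge2\e\alpha$ on $X'$. Each $s_j$ vanishes along every $E_i$ with $a_i=-1$, so $\sigma\le\e\sum_{a_i=-1}\ell_i+C$. Hence $e^{\sigma/T-g}\in L^p$ for some $p>1$. Lemma \ref{lem:general} gives $\varphi\ge\sigma-C$ for $\tau\le t\le T$, and $\sigma$ is locally bounded off $X_{lc}$. The assertion up to $t=0$ follows from \eqref{eq:chord2} and Lemma \ref{lem:upper}.
\end{proof}

\subsection{Poles along the log canonical locus}

\begin{proof}[Proof of Theorem \ref{thm:more} (2)]
Let $a_i=-1$, and let $x\in E_i$ lie on no other $E_j$. Take a unit coordinate polydisc centered at $x$, whose closure misses the other $E_j$, and in which $E_i=\{z_1=0\}$. Let $\nu_r$ be the probability measure on the part $\{r<|z_1|<1\}$ of the polydisc whose Lebesgue density is proportional to $|z_1|^{-2}$. Then $\mu\ge C^{-1}\log(1/r)\,\nu_r$. For large $k$ and $t\le T$, Jensen's inequality gives
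\[
\frac{d}{dt}\int\varphi_k\,d\nu_r\le\log\int\frac{\omega^n}{\mu}\,d\nu_r\le C-\log\log\frac1r .
\]
The measure $\nu_r$ is invariant under rotation of each coordinate. Integrate in time, let $k\to\infty$, and apply the sub-mean value inequality:
\[
\varphi(x,t)\le\int\varphi(t)\,d\nu_r+C\le C-t\log\log\frac1r .
\]
Letting $r\to0$ shows that $\varphi(t)=-\infty$ on a dense open subset of $E_i$. Being quasi-psh, it is then $-\infty$ on all of $E_i$.
\end{proof}

\section{Further Discussions}\label{sec:further}

The set $U$ in Theorem \ref{thm:main} can be smaller than $X_{reg}$. Let $X$ be the minimal resolution of a quartic surface with one node, and let $H$ be the pull-back of the hyperplane class. Then $X$ is smooth, $K_X=0$, and $|H|$ defines a birational morphism. But $H+tK_X$ has degree zero on the exceptional curve, so its class contains no K\"ahler metric. Thus \cite[Assumption 2.9 (5)]{CGLS} is a genuine hypothesis.

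In general, $U$ cannot be enlarged. Let $x\in X_{reg}\setminus U$, and let $t\in(0,T_0)$ be rational. Then $x$ lies in the augmented base locus of $L_t$. By Nakamaye's theorem \cite{Na}, it lies on a subvariety $V\subset X'$ of dimension $d>0$ with $L_t^d\cdot V=0$. Suppose that a positive current in $[L_t]$ were a K\"ahler form near $x$. Its pull-back $R$ to a resolution of $V$ would have absolutely continuous part satisfying $\int R_{ac}^d>0$. This contradicts the inequality $\int R_{ac}^d\le L_t^d\cdot V$, which holds because $L_t$ is nef \cite{Bo}. So Theorem \ref{thm:main} gives smoothness on all of $X_{reg}$ in every case where that is possible.

We have not revisited the two applications given in \cite{CGLS}, namely convergence on semi-log canonical models and continuation through divisorial contractions and flips.

\end{document}
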